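# Eager Functions as Processes, with Free Outputs and in Parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durier, Hirschkoff and Sangiorgi determined the equivalence that Milner's call-by-value encoding induces on λ-terms, under two restrictions: the target is a subcalculus of the π-calculus, and a function is evaluated before its argument. We remove both. In the full π-calculus, the sequential encoding induces a refinement of Lassen's eager normal-form bisimilarity, which we call spine bisimilarity. For the parallel encodings we characterise barbed congruence and the contextual preorder on all terms. In the Internal π-calculus, on terms that cannot issue infinitely many calls at once, both equivalences are isomorphism of partially ordered trees. Without this hypothesis they differ: barbed congruence is $\Sigma^1_1$-complete, while contextual equivalence is $\Pi^0_2$.

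## Introduction

Milner's translation of the call-by-value λ-calculus into the π-calculus [Mil92] exposes terms to more observers than the λ-calculus provides. It raises the question of which terms have equivalent translations.

Durier, Hirschkoff and Sangiorgi [DHS18, DHS22] answered this question for two subcalculi, Internal π (Iπ) and Asynchronous Local π. There, barbed congruence and contextual equivalence both induce Lassen's eager normal-form bisimilarity [Las05], extended with η. Their theorem leaves out two features of Milner's translation.

- *The target is the full π-calculus.* They show that the law $I(xV)=xV$ fails there, but do not determine which laws hold.
- *Function and argument run in parallel.* This is the order for which Milner carried out his proofs. They treat sequential evaluation and leave the parallel order open.

We treat both features, separately and together. Our results are the following.

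1. For both targets and both orders, and for all terms, we characterise barbed congruence and the contextual preorder by a transition system on λ-terms (Theorem 3.1).
2. For the sequential encoding into the full π-calculus, both equivalences are *spine bisimilarity* (Theorem 4.6). It refines Lassen's relation by recording tail calls and chains $y_1(y_2(\cdots(y_nV)))$ of variable applications.
3. A term has *finite width* if it cannot produce infinitely many outputs from finitely many inputs. On such terms, barbed congruence is a normal-form bisimilarity for all four encodings (Theorem 4.3). Under sequential evaluation every term has finite width, so this contains the theorem of [DHS18] for Iπ. For the parallel encoding into Iπ, both equivalences are isomorphism of *Parallel Eager Trees* (Theorem 5.4).
4. The width hypothesis cannot be dropped (Theorem 6.1). Without it, the parallel encodings separate normal-form bisimilarity, barbed congruence and contextual equivalence. Moreover barbed congruence is $\Sigma^1_1$-complete, so no comparison of computable finite approximants can describe it.

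Thus the answer to Milner's question depends on the behavioural equivalence chosen, even though reduction is confluent.

**Further related work.** The closest work after [DHS18] is by Jaber and Sangiorgi [JS26], who match the sequential Iπ encoding with a concurrent operational game semantics. Our configurations extend theirs with free outputs and with several pending calls in one term. Accattoli, Lancelot and Faggian [ALF23] study a normal-form bisimilarity in which independent calls commute. Our trees are different in that they record whether two calls are concurrent or ordered.

We borrow several techniques. The optimised encoding of Section 2 follows [DHS22]. The universal context of Section 3, with numbers coded by internal choice, adapts an idea of Fournet and Gonthier [FG98]. The treatment of traces is modelled on [BD95, BDP02]. Theorem 5.4 is related to the results that finite series-parallel pomsets are determined by suitable interleaving observations [Ace91, Tsc94, BÉ96]; we need infinite structures with binding, and argue directly. The reduction in Section 6 uses Defender's forcing [JS08].

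**Structure of the paper.** Section 1 fixes notation. Section 2 defines the encodings and relates them to configurations, and Section 3 proves full abstraction for all terms. Section 4 derives the normal-form bisimilarities, Section 5 studies Parallel Eager Trees, and Section 6 treats infinite width. Section 7 concludes.

## 1. Background material

### 1.1 The call-by-value λ-calculus

Terms, possibly open, are $M,N ::= x \mid \lambda x.M \mid MN$. Values $V,W$ are variables and abstractions. We write $I$ for the identity and $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$. Reduction is $E[(\lambda x.M)V]\to E[M\{V/x\}]$, where

$$E ::= [\cdot]\mid EM\mid VE \quad\text{(sequential order)},\qquad E ::= [\cdot]\mid EM\mid ME\quad\text{(parallel order)}.$$

In the sequential order, a term either diverges or has a normal form $M'$, written $M\Downarrow M'$. A normal form is a value or has the shape $E[xV]$.

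### 1.2 The π-calculus and Iπ

We use the calculi of [DHS18]. The π-calculus is polyadic and sorted, with processes

$$P ::= 0\mid a(\tilde b).P\mid \bar a\langle\tilde b\rangle.P\mid \nu a\,P\mid (P\,|\,P)\mid\ !a(\tilde b).P\mid K\langle\tilde a\rangle .$$

The constants $K$, of which there may be infinitely many, have name-closed recursive definitions. There is no sum and no matching. We abbreviate $\nu\tilde b\,\bar a\langle\tilde b\rangle.P$ as $\bar a(\tilde b).P$. In Iπ every output has this form, and the names in a tuple are distinct. A process is *asynchronous* if its outputs have no continuation. Internal choice $P_1\oplus\dots\oplus P_n$ is $\nu c\,(\bar c\mid c.P_1\mid\dots\mid c.P_n)$.

Transitions are ground: the names received in a visible input are fresh. Weak bisimilarity $\approx$ and traces refer to these transitions. We write $P\Downarrow_a$ if $P$ can output at $a$ after internal steps. *Barbed bisimilarity* $\mathrel{\dot\approx}$ is the largest weak bisimulation for reductions that preserves each $\Downarrow_a$. Quantifying over the contexts $\mathcal C$ of the calculus, we define:

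- *barbed congruence*: $P\cong Q$ if always $\mathcal C[P]\mathrel{\dot\approx}\mathcal C[Q]$;
- the *contextual preorder*: $P\le_c Q$ if $\mathcal C[P]\Downarrow_a$ always implies $\mathcal C[Q]\Downarrow_a$. Its kernel is *contextual equivalence*, $=_c$.

The *expansion* preorder $P\gtrsim Q$ refines $\approx$. Each transition of $P$ must be matched by one transition of $Q$, or by none if it is a $\tau$. Each transition of $Q$ must be matched by at least one of $P$. In π we take its substitution-closed version, so that it is a precongruence in both calculi. We use three known facts.

**(F1)** In Iπ, $\approx$ is a congruence [San96], and $\le_c$ is trace inclusion [DHS18, §6.1].

**(F2)** On asynchronous π-processes, $\approx$ is preserved by name substitutions, and hence implies $\cong$ [San00, SW01].

**(F3)** Each of the following steps takes $P$ to some $Q$ with $P\gtrsim Q$ [SW01]:

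- performing a communication at a private name, if it cannot be pre-empted;
- discarding a process guarded by an input at an otherwise unused private name;
- moving a process guarded by an input at a private name under a prefix that does not mention that name, when the name occurs nowhere else;
- distributing $\nu y\,(!y(\tilde z).R\mid\cdot)$ over parallel compositions, prefixes and replications, if all other occurrences of $y$ are subjects of outputs.

## 2. Milner's encodings

### 2.1 Definitions and laws

The two targets differ only in how a function is called:

$$\mathrm{Call}(y,w,p)=\begin{cases}\bar y\langle w,p\rangle&\text{in }\pi,\\ \bar y(w',p').(w'\triangleright w\mid p'\triangleright p)&\text{in I}\pi.\end{cases}$$

Values are translated by

$$\mathrm{Body}(x,w,p)=\mathrm{Call}(x,w,p),\qquad \mathrm{Body}(\lambda x.M,w,p)=[\![M\{w/x\}]\!]p,$$

$$\mathrm{Srv}(y,V)=\ !y(w,p).\mathrm{Body}(V,w,p),\qquad [\![V]\!]p=\bar p(y).\mathrm{Srv}(y,V).$$

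The links of Iπ are defined recursively: $y\triangleright x=\mathrm{Srv}(y,x)$ for value names, and $p\triangleright q=p(x).[\![x]\!]q$ for continuation names. The two orders differ only in the clause for application:

$$[\![MN]\!]p=\begin{cases}\nu q\,\big([\![M]\!]q\mid q(y).\nu r\,([\![N]\!]r\mid r(w).\mathrm{Call}(y,w,p))\big)&\text{sequential},\\ \nu q,r\,\big([\![M]\!]q\mid[\![N]\!]r\mid q(y).r(w).\mathrm{Call}(y,w,p)\big)&\text{parallel}.\end{cases}$$

The sequential encodings are those of [DHS18]. The one into π is their $\mathcal V'$, which has the variable rule of [Mil92]. The π encodings may be regarded as asynchronous, since $[\![V]\!]p$ is strongly congruent to $\nu y\,(\bar p\langle y\rangle\mid\mathrm{Srv}(y,V))$. Statements apply to all four encodings unless we say otherwise.

Links of either sort compose:

$$\nu b\,(a\triangleright b\mid b\triangleright c)\gtrsim a\triangleright c.\tag{1}$$

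This law is standard (see [DHS22]). After the first input, and up to (F3) on the left, its two sides are one context filled with instances of the two sides of (1). So it follows by the technique of up-to context and expansion.

**Lemma 2.1.** *Let $x,y$ not be free in $V$.*

(a) $\nu y\,(\mathrm{Srv}(y,V)\mid\mathrm{Call}(y,w,p))\gtrsim\mathrm{Body}(V,w,p)$.

(b) $\nu y\,(\mathrm{Srv}(y,V)\mid\mathrm{Srv}(w,y))\gtrsim\mathrm{Srv}(w,V)$.

(c) $\nu x\,(\mathrm{Srv}(x,V)\mid[\![M]\!]p)\gtrsim[\![M\{V/x\}]\!]p$.

(d) *In Iπ,* $\nu q\,([\![M]\!]q\mid q\triangleright p)\gtrsim[\![M]\!]p$.

*Proof.* For a fixed $V$, (a) gives (b) by moving the server under the replication. Then (b) gives (c) for all $M$, by distributing the server: $x$ occurs in $[\![M]\!]p$ only in subterms $\mathrm{Srv}(w,x)$.

In π, (a) is one communication. In Iπ, that communication yields

$$\nu w',p'\,(\mathrm{Body}(V,w',p')\mid w'\triangleright w\mid p'\triangleright p).$$

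If $V$ is a variable, (1) concludes, so (a)–(c) hold for variables. We prove the remaining cases of (a), together with (d), by induction on size.

For $V=\lambda x.M$, (a) follows from (c) for the variable $w$ and (d) for $M$. For a value, (d) follows from one communication and (b). For an application, $q$ occurs only in the link $p'\triangleright q$ inside Call. Move $q\triangleright p$ next to that link and apply (1). ∎

### 2.2 Configurations

*Running terms* $T,U$ extend λ-terms with two forms that are not values and never occur under a λ:

- a *hole* $\langle k\rangle$, a call whose answer is expected at $k$;
- in π only, a *bare call* $x\bullet z$, which passes the name $z$ itself rather than a fresh pointer to it.

Evaluation contexts extend to running terms. We set $(\lambda x.M)*z=M\{z/x\}$. We set $x*z=xz$ in Iπ and $x*z=x\bullet z$ in π.

A *configuration* $C,D$ is a finite parallel composition of *threads* $T@p$ and *servers* $w{:}V$. Its transitions are those of its components, and bound names in actions are fresh. Both targets have the rules

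$$E[(\lambda x.M)V]@p\xrightarrow{\tau}E[M\{V/x\}]@p,\qquad V@p\xrightarrow{\bar p(w)}w{:}V,$$

$$w{:}V\xrightarrow{w(z,q)}w{:}V\mid(V*z)@q,\qquad E[xV]@p\xrightarrow{\bar x(w,k)}w{:}V\mid E[\langle k\rangle]@p,$$

where in π the last rule requires $E\ne[\cdot]$. In Iπ there is one more rule:

$$E[\langle k\rangle]@p\xrightarrow{k(z)}E[z]@p.$$

In π there are instead the following, with $F\ne[\cdot]$:

$$E[\langle k\rangle T]@p\xrightarrow{k(z)}E[zT]@p,\qquad E[V\langle k\rangle]@p\xrightarrow{k(z)}E[V*z]@p,$$

$$F[x\bullet z]@p\xrightarrow{\nu k\,\bar x\langle z,k\rangle}F[\langle k\rangle]@p,\qquad (xV)@p\xrightarrow{\nu w\,\bar x\langle w,p\rangle}w{:}V,\qquad (x\bullet z)@p\xrightarrow{\bar x\langle z,p\rangle}0 .$$

The last two are *tail calls*. We consider only configurations reachable from some $M@p$. A name is *external* if it is free initially or has been received, and *internal* if it has been extruded.

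**Lemma 2.2.**

1. *Outputs have external subjects, and each of their objects is fresh or external. Inputs have internal subjects.*
2. *If $C\xrightarrow{\tau}C'$, then $C\approx C'$.*

*Proof.* Part 1 is an invariant of the rules. For part 2, a β-step commutes with every other transition and disables none. ∎

### 2.3 Operational correspondence

**Proposition 2.3.** $[\![M]\!]p\approx M@p$.

*Proof.* We define an optimised encoding $O(T,p)$ of running terms.

- $O(V,p)=[\![V]\!]p$ and $O(x\bullet z,p)=\bar x\langle z,p\rangle$.
- $O(xV,p)$ is $\nu w\,\bar x\langle w,p\rangle.\mathrm{Srv}(w,V)$ in π, and $\bar x(w,k).(\mathrm{Srv}(w,V)\mid k\triangleright p)$ in Iπ.
- For any other application of a value, $O(VT,p)=\nu r\,(O(T,r)\mid r(w).\mathrm{Body}(V,w,p))$.
- If $T$ is not a value, $O(TU,p)$ is the application clause of the encoding, with $O$ on the operands.
- In Iπ, $O(\langle k\rangle,p)=k\triangleright p$. In π a hole is always an operand, and $\nu q\,(O(\langle k\rangle,q)\mid P)$ stands for $P\{k/q\}$.

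Extend $O$ to configurations componentwise, sending $w{:}V$ to $\mathrm{Srv}(w,V)$. For all operands we have:

(†) the application clause with $O(T,\cdot)$ and $O(U,\cdot)$ as operands expands $O(TU,p)$, and $\nu r\,(O(U,r)\mid r(w).\mathrm{Body}(V,w,p))\gtrsim O(VU,p)$.

The second claim holds by definition, except when $V$ is a variable and $U$ is a value. In that case communicate at $r$ and, in Iπ, use Lemma 2.1(b). The first holds by definition unless $T$ is a value. In that case communicate at $q$, then use Lemma 2.1(a) and the second claim. By induction, $[\![M]\!]p\gtrsim O(M,p)$, and so $\mathrm{Body}(V,z,p)\gtrsim O(V*z,p)$.

We claim that $C$ and $O(C)$ have matching transitions: to $C\xrightarrow{\mu}C'$ corresponds $O(C)\xrightarrow{\mu}\gtrsim O(C')$, and all transitions of $O(C)$ arise in this way. For servers this is the last inequality. For threads we use induction on the term.

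- For values, calls, bare calls and Iπ holes, it is read off the definition.
- $O((\lambda x.M)V,p)$ has one transition, a $\tau$ to $\nu w\,(\mathrm{Srv}(w,V)\mid[\![M\{w/x\}]\!]p)$. Apply Lemma 2.1(c).
- In any other application there is no communication at the top level. An operand that is not a value outputs only at variables and inputs only at hole names. A value in argument position is blocked, because the input at $r$ is guarded by the input at $q$. So the transitions are those of the operands in evaluation position, and (†) puts the derivative in the required form.
- In π, a tail call of an operand extrudes the restricted location of that operand, which becomes the name $k$ of a hole. The input at $k$ is unguarded exactly in $\langle k\rangle T$ and $V\langle k\rangle$, and it leads to an expansion of the encoding of $zT$ or $V*z$.

Distinct components cannot communicate, by Lemma 2.2(1). This proves the claim. Hence $\{(P,C):P\gtrsim O(C)\}$ is a weak bisimulation. ∎

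## 3. Full abstraction for all terms

A trace $s'$ *covers* a trace $s$ if it is obtained from $s$ by replacing some extruded names that are never used as subjects by external names, and erasing their binders. In Iπ all objects are fresh, so covering is equality.

**Theorem 3.1 (Full abstraction).** *For each of the four encodings and all $M,N$:*

1. *$[\![M]\!]p\cong[\![N]\!]p$ if and only if $M@p\approx N@p$.*
2. *$[\![M]\!]p\le_c[\![N]\!]p$ if and only if every trace of $M@p$ is covered by a trace of $N@p$.*

The usual proof of part 1 assumes image-finiteness, which fails for the parallel encodings. We use one context for the whole bisimulation game instead.

### 3.1 Barbed congruence

**Lemma 3.2.** *There are Iπ processes $S_n$ ($n\in\mathbb N$), over four fixed names including $d$, such that $S_n\Downarrow_d$, and $S_m\Rightarrow Z\mathrel{\dot\approx}S_n$ implies $m=n$.*

*Proof.* For $j\in\mathbb Z/3$, let $A^j_0=\bar e_j$ and $A^j_{n+1}=A^{j+1}_n\oplus A^{j+2}_n$. Let $\Delta^j_n$ be the set of $\mathrel{\dot\approx}$-classes of processes reachable from $A^j_n$ by zero or more reductions.

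We show by induction that, for each $n$, these three sets are incomparable. For $n=0$, compare barbs. Next, $\Delta^j_{n+1}$ consists of $\Delta_n^{j+1}$, $\Delta_n^{j+2}$ and the class of $A^j_{n+1}$. It cannot contain the class of $A^j_n$, as this would make $\Delta^j_n$ comparable with another set of level $n$. The other two sets of level $n+1$ do contain that class, which completes the induction.

By symmetry $|\Delta^j_n|$ does not depend on $j$, and by incomparability it increases strictly with $n$. Put $S_n=A^0_n\oplus\bar d$. If $S_m\Rightarrow Z\mathrel{\dot\approx}S_n$, then $Z$ has both the barb $d$ and some barb $e_j$, so $Z$ is $S_m$ itself. Comparing the derivatives without the barb $d$ gives $\Delta^0_m=\Delta^0_n$, so $m=n$. ∎

In π we must test the identity of names without matching. For an external name $a$ and a name $b$ of the same sort, define the *probe*

$$\mathrm{Pr}(a,b;P)=\bar a(\tilde z).P\mid b(\tilde z).0 .$$

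Encodings never input at external names. So, in parallel with an encoding, the probe can launch $P$ if and only if $a=b$.

*Proof of Theorem 3.1(1).* The "if" direction follows from Proposition 2.3 with (F1) or (F2).

For the converse, the *initial names* are $p$ and the free variables of $M$ and $N$. A *history* $h$ is a sequence of prefixes $a(\tilde b)$ and $\bar a(\tilde b)$ of a tester. The tester inputs only at its *own* names, which are the initial ones and those it has sent. It outputs only at names it has received. Up to renaming, each history has finitely many extensions $h\alpha$, and at least one.

Code the subscripts below injectively as numbers, and define constants, parametrised by the initial names, the names of $h$ and the four names of Lemma 3.2:

$$\mathrm{Test}_h=S_h\oplus\bigoplus_\alpha\mathrm{Wait}_{h,\alpha}\oplus\bigoplus_{a,b}\mathrm{Pr}(a,b;S_{h,a,b}),$$

$$\mathrm{Wait}_{h,\alpha}=\nu c\,(\bar c\mid c.S_{h,\alpha}\mid\alpha.c.\mathrm{Test}_{h\alpha}).$$

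Here $a$ ranges over own names, and $b$ over received names of the same sort. In Iπ the probes are omitted. We call the processes $S_i$ *signals*.

Consider the derivatives $X$ of $\nu\tilde n\,([\![M]\!]p\mid\mathrm{Test}_\varepsilon)$ and of the same system for $N$, where $\tilde n$ lists the initial names. In these systems the encoding receives only fresh names, and all barbs come from signals. A system is *committed* if it has launched a signal or chosen a probe. Otherwise it is at a *stage*, $h$ or $(h,\alpha)$. The stages form a tree, with $h<(h,\alpha)<h\alpha$.

Let $\Sigma(X)=\{i: X\Rightarrow X'\mathrel{\dot\approx}S_i\text{ for some }X'\}$. This set is invariant under $\mathrel{\dot\approx}$. A system that has launched a signal behaves as that signal or one of its derivatives, and a system with the barb $d$ has launched a signal or can launch one. Lemma 3.2 therefore gives:

- if $X$ is committed, then $|\Sigma(X)|\le1$;
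- otherwise $\Sigma(X)$ is the set of signals that $X$ can launch. It contains the signal of the current stage, and only signals attached to that stage or later ones.

At a stage $h$ we have $|\Sigma(X)|\ge2$. So if $X$ is at stage $h$ and $X\mathrel{\dot\approx}Y$, then $Y$ is uncommitted and is also at stage $h$. Moreover $(h,a,b)\in\Sigma(X)$ exactly when $b$ has been instantiated with $a$. Hence the same received names are the same external names in $X$ and $Y$. By Lemma 2.2(1), all other received names were fresh.

Now relate derivatives $P$ of $[\![M]\!]p$ and $Q$ of $[\![N]\!]p$ along a common trace when

$$\nu\tilde n\,(P\mid\mathrm{Test}_h)\mathrel{\dot\approx}\nu\tilde n\,(Q\mid\mathrm{Test}_h),$$

where $h$ is the corresponding history, instantiated by that trace, and $\tilde n$ lists the names known so far. If $P\xrightarrow{\mu}P'$ is visible, the left system can reach stage $h\alpha$ with $P'$, where $\alpha$ is complementary to $\mu$. The matching right system is at stage $h\alpha$ with the same instantiation. So $Q\overset{\mu}{\Rightarrow}Q'$ for some $Q'$ related to $P'$. A $\tau$-step is treated in the same way, at stage $h$.

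The relation is thus a bisimulation. It contains $([\![M]\!]p,[\![N]\!]p)$ if these are barbed congruent, and Proposition 2.3 concludes. ∎

### 3.2 The contextual preorder

*Proof of Theorem 3.1(2).* In Iπ this is (F1) with Proposition 2.3. We consider π.

*Only if.* Given a trace $s$ of $M@p$, build a test that performs the complementary prefixes in order and then outputs at a fresh name $\omega$. Whenever $s$ emits an external name $a$, which the test receives as $b$, place the rest of the test inside $\mathrm{Pr}(a,b;\cdot)$.

The process $[\![M]\!]p$ passes this test, so $[\![N]\!]p$ does too. Its successful run has the subjects of $s$, and emits the same external names where $s$ does. Where $s$ extrudes a name, this run emits a fresh or an external name. An external name cannot be the subject of a later input. So the trace of the run covers $s$.

*If.* We use the standard context lemma: $P\le_c Q$ provided that $(P\sigma\mid R)\Downarrow_\omega$ implies $(Q\sigma\mid R)\Downarrow_\omega$ for all substitutions $\sigma$ and processes $R$, with $\omega$ a success name used only by $R$. It holds because a successful computation activates finitely many copies of the hole, which can be replaced one at a time.

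Turn a trace into a process by

$$\lfloor\varepsilon\rfloor=0,\qquad\lfloor\nu\tilde c\,\bar a\langle\tilde b\rangle\cdot s\rfloor=\nu\tilde c\,(\bar a\langle\tilde b\rangle\mid\lfloor s\rfloor),\qquad\lfloor a(\tilde z)\cdot s\rfloor=a(\tilde z).\lfloor s\rfloor .$$

For asynchronous $P$, the following hold.

(i) *If $(P\sigma\mid R)\Downarrow_\omega$, then $(\lfloor s\rfloor\sigma\mid R)\Downarrow_\omega$ for some trace $s$ of $P$.* Use induction on the computation. A step of $R$, or a $\tau$ of $P$, adds nothing to $s$. An interaction between $P\sigma$ and $R$ adds one action. The only other step is a communication inside $P\sigma$ made possible by $\sigma$. By asynchrony it splits into an output of $P$ followed by an input, and $\lfloor s\rfloor\sigma$ can perform the same communication.

(ii) *If $s'$ covers $s$, then $\lfloor s\rfloor\le_c\lfloor s'\rfloor$.* Substitutions preserve reductions, so $\nu c\,Q\le_c Q\{a/c\}$.

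(iii) *If $s$ is a trace of $P$, then $\lfloor s\rfloor\le_c P$.* Use induction on the run, starting from $0\le_c P$. A $\tau$-step to $P'$ gives $P'\le_c P$. An input gives $a(\tilde z).P'\le_c P$. An output gives $P\equiv\nu\tilde c\,(\bar a\langle\tilde b\rangle\mid P')$.

Apply (i) to $[\![M]\!]p$, then (ii), then (iii) to $[\![N]\!]p$. ∎

## 4. Normal-form bisimilarity

Theorem 3.1 compares whole configurations. We now ask when their components can be compared one at a time, as in Lassen's definition.

### 4.1 Terms of finite width

**Definition 4.1.** Let $\mathcal R$ be a relation on running terms. Write $C\mathrel{\mathcal R^\circ}D$ if the components of $C$ and $D$ can be paired into

- threads $T@p$ and $U@p$ with $T\mathrel{\mathcal R}U$, and
- servers $w{:}V$ and $w{:}W$ with $V*z\mathrel{\mathcal R}W*z$ for a fresh $z$.

The relation $\mathcal R$ is a *normal-form simulation* if, whenever $T\mathrel{\mathcal R}U$ and $T@p\xrightarrow{\mu}C$, there is $D$ with $U@p\overset{\hat\mu}{\Rightarrow}D$ and $C\mathrel{\mathcal R^\circ}D$. It is a *normal-form bisimulation* if its converse is also a normal-form simulation. The largest such relations are $\le_{\rm nf}$ and $\simeq_{\rm nf}$.

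In Iπ, for example, $E[xV]\simeq_{\rm nf}U$ requires that $U$ reduce to some $F[xW]$ with $V*z\simeq_{\rm nf}W*z$ and $E[\langle k\rangle]\simeq_{\rm nf}F[\langle k\rangle]$. For the sequential order in Iπ, $\simeq_{\rm nf}$ unfolds to the η-eager normal-form bisimilarity of [DHS18].

By the transition rules, $\le_{\rm nf}^\circ$ is a simulation on configurations and $\simeq_{\rm nf}^\circ$ is a bisimulation. So $\simeq_{\rm nf}$ always implies barbed congruence.

A term $T$ has *finite width* if no run of $T@p$ has infinitely many outputs and only finitely many inputs. In the sequential order every term has finite width, since a thread that has made an output ends or waits for an input. A configuration is *dormant* if it cannot output, even after $\tau$-steps. Servers are dormant.

**Lemma 4.2.** *Let $J,J'$ be dormant, and suppose that their internal names do not occur in $C$ or $D$. If $C\mid J\approx D\mid J'$, then $C\approx D$. The same holds for trace inclusion.*

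*Proof.* Never play an input at those names. Then $J$ and $J'$ perform only $\tau$-steps, and remain dormant. ∎

**Theorem 4.3.** *For each of the four encodings, if $M$ and $N$ have finite width, then $[\![M]\!]p\cong[\![N]\!]p$ if and only if $M\simeq_{\rm nf}N$.*

*Proof.* By Theorem 3.1, it suffices to show that bisimilarity of threads of finite width is a normal-form bisimulation. Let $T@p\approx U@p$ and $T@p\xrightarrow{\mu}C$, matched by $D\approx C$. The action $\mu$ determines which kinds of component $C$ and $D$ have, and these components again have finite width.

The only case with two components is

$$w{:}V\mid T'@p\ \approx\ w{:}W\mid U'@p .$$

Lemma 4.2 gives $T'@p\approx U'@p$. By finite width, $T'@p$ reaches a dormant configuration $J$ through finitely many outputs and $\tau$-steps. The server $w{:}W$ takes no part in the matching run. So $w{:}V\mid J\approx w{:}W\mid J'$ for some $J'$, which must be dormant too. Lemma 4.2 now gives $w{:}V\approx w{:}W$.

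Finally, whenever $w{:}V\approx w{:}W$, play the input $w(z,q)$ and delete the servers by Lemma 4.2. With Lemma 2.2(2), this gives $(V*z)@q\approx(W*z)@q$. ∎

### 4.2 The sequential encodings

**Theorem 4.4.** *For the sequential encodings, $[\![M]\!]p\le_c[\![N]\!]p$ if and only if $M\le_{\rm nf}N$. Contextual equivalence and barbed congruence both induce $\simeq_{\rm nf}$.*

*Proof.* In the sequential order, every hole and every server can accept an input. So each trace extends to one in which every extruded name is used as a subject, and such a trace is covered only by itself. By Theorem 3.1, $\le_c$ is therefore trace inclusion, which $\le_{\rm nf}$ implies.

Conversely, a sequential thread has at most one transition, up to the choice of fresh names. Trace inclusion between two threads therefore passes to their derivatives. After an output all components are dormant, so Lemma 4.2 separates them. Servers are then treated as in the proof of Theorem 4.3. Thus trace inclusion is a normal-form simulation, and trace equivalence is a normal-form bisimulation. ∎

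Note that $\lambda y.\Omega\le_{\rm nf}x$ for both targets. This case has to be added to the clauses for similarity in [DHS18, §6.3].

For the full π-calculus, we can describe $\simeq_{\rm nf}$ without holes or bare calls. Write $\tilde yV$ for $y_1(y_2(\cdots(y_nV)))$. A normal form that is not a value is uniquely $E[\tilde yV]$, where $n\ge1$ and $E$ is not of the form $E'[y[\cdot]]$. We call $\tilde y$ its *spine*.

**Definition 4.5.** *Spine bisimilarity* is the largest relation $\mathcal R$ on λ-terms such that $M\mathrel{\mathcal R}N$ implies one of the following.

1. Both terms diverge.
2. $M\Downarrow x$ and $N\Downarrow x$.
3. $M\Downarrow\lambda x.M'$ and $N\Downarrow\lambda x.N'$, with $M'\mathrel{\mathcal R}N'$.
4. $M\Downarrow E[\tilde yV]$ and $N\Downarrow F[\tilde yW]$, with the same spine and $V\mathrel{\mathcal R}W$. Moreover, either $E=F=[\cdot]$, or neither is $[\cdot]$ and $E[z]\mathrel{\mathcal R}F[z]$ for a fresh $z$.

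**Theorem 4.6 (Full abstraction in the π-calculus).** *For the sequential encoding into the full π-calculus, the following are equivalent: $M$ and $N$ are spine bisimilar; $[\![M]\!]p\cong[\![N]\!]p$; and $[\![M]\!]p=_c[\![N]\!]p$.*

*Proof.* By Theorem 4.4, we must compare spine bisimilarity with $\simeq_{\rm nf}$.

Spine bisimilarity is preserved by reduction of either term. Add to it the pairs

$$(E[\tilde y\langle k\rangle],\,F[\tilde y\langle k\rangle])\qquad\text{and}\qquad(E[\tilde y(x\bullet z)],\,F[\tilde y(x\bullet z)]),$$

where $E,F$ are as in clause 4 and $\tilde y$ may be empty. The result is a normal-form bisimulation. Indeed, related calls are both tail calls or both not. An answer at $k$ produces related bare calls if $\tilde y$ is nonempty. Otherwise it produces $E[z]$ and $F[z]$, up to one reduction. Related values $V,W$ give related $V*z$ and $W*z$.

For the converse, observe that the first visible action of a λ-term has a fresh first object. The only action of $E[x\bullet z]$ is an output at $x$ with first object $z$. So no λ-term is related by $\simeq_{\rm nf}$ to such a term, and two related terms of this shape have the same $x$.

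Hence $V*z\simeq_{\rm nf}W*z$ forces $V$ and $W$ to be the same variable, or abstractions with related bodies. This gives clauses 2 and 3. Clause 1 is the case without visible actions.

Suppose now that $M\simeq_{\rm nf}N$, $M\Downarrow E[\tilde yV]$ and $N\Downarrow F[\tilde y'W]$. Their first outputs show that the last variables of the two spines agree, that $V\simeq_{\rm nf}W$, and that both calls or neither are tail calls. If neither is, answer them. By the observation, either both sides become bare calls at the same variable, or both spines are exhausted. In the first case, repeat the argument with the bare calls.

We find $\tilde y=\tilde y'$. We end either with two tail calls, so that $E=F=[\cdot]$, or with nonempty $E,F$ such that $E[z]\simeq_{\rm nf}F[z]$. ∎

Thus the full π-calculus validates $\beta_v$, $I(I(xV))=I(xV)$ and, for fresh $f$, $(\lambda f.fN)(xV)=xVN$. It refutes $I(xV)=xV$, $(\lambda w.yw)(xV)=y(xV)$ and $\lambda y.xy=x$.

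## 5. Parallel Eager Trees

This section concerns the parallel encoding into Iπ.

### 5.1 The trees

The *evaluation tree* of $M$ has words over $\{0,1,2\}$ as nodes. The root carries $M$. Nodes and their *results* are generated inductively.

- A node carrying a value has that value as its result.
- A node $u$ carrying $M_0M_1$ has children $u0$ and $u1$, carrying $M_0$ and $M_1$. It is *active* if they have results, say $V$ and $W$.
- If $u$ is active and $V=\lambda x.L$, then $u$ has a child $u2$ carrying $L\{W/x\}$. The result of $u2$, if any, is the result of $u$.
- If $u$ is active and $V=x$, then $u$ is a *call*, with *head* $x$ and *argument* $W$. Its result is a fresh variable $z_u$.

Order the active nodes by the least partial order such that, at every active node $t$, those in the subtrees at $t0$ and $t1$ precede $t$, and $t$ precedes those in the subtree at $t2$. A node with a result has a finite subtree, so each active node has finitely many predecessors.

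The *events* of $M$ are its calls, together with a *return* if the root has a result $V$. The return has argument $V$ and lies above all calls.

**Lemma 5.1.** *Up to $\tau$-steps, $M@p$ behaves as follows. Each event can be emitted once, exactly when all calls below it have been answered. Each emitted call can be answered once, at any time. Emitting an event creates a server for its argument.*

*Proof.* Given the steps performed so far, assign a running term $\theta(u)$ to each node $u$:

- the value carried by $u$, if it carries one;
- $\theta(u2)$, if the redex at $u$ has been contracted;
- $\langle k_u\rangle$, if the call $u$ has been emitted but not answered, and $z_u$ if it has been answered;
- $\theta(u0)\,\theta(u1)$ otherwise.

By induction on the run, the current term is $\theta$ of the root. Call an active node *complete* if it has been contracted or answered. Then $\theta(u)$ is a value exactly when $u$ has a result and all active nodes in its subtree are complete, and that value is the result.

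So the available redexes and calls are the untouched active nodes whose predecessors are complete. Contractions are silent, and each event needs only finitely many of them. ∎

**Lemma 5.2.** *Two events with a common immediate predecessor, in the order on events, have the same predecessors.*

*Proof.* Let $c$ be an immediate predecessor of distinct events $e$ and $e'$. They are incomparable, so both are calls. There is a node $t$ such that $c$ lies in the subtree at $t0$ or $t1$, and $e$ is $t$ or lies in the subtree at $t2$. Let $t'$ be such a node for $e'$.

Both $t$ and $t'$ are ancestors of $c$. If $t'$ were a proper ancestor of $t$, then $e$ would precede $e'$, and symmetrically. So $t=t'$. A call has no child $t2$, so both $e$ and $e'$ lie in the subtree at $t2$. They are minimal among the calls in that subtree, all of which are above $c$. Their predecessors therefore lie outside it, and are the same. ∎

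**Definition 5.3.** The *Parallel Eager Tree* $\mathrm{PT}(M)$ consists of the events of $M$ and, attached to each event $e$ with argument $V$, the tree $\mathrm{PT}(V*y_e)$ for a fresh $y_e$.

Every event $e$ has an *argument port* $y_e$, and every call $c$ also has an *answer port* $z_c$. The head of a call is thus a free variable of $M$ or a port.

The *trigger* of an event is the set of answer ports of its immediate predecessors, if it has any. Otherwise the trigger is $\{y_e\}$ if the event is in the tree attached directly to $e$, and $\emptyset$ if it is at top level.

An *isomorphism* is a bijection on events that preserves calls, returns, heads and triggers.

By Lemma 5.2, **distinct triggers are disjoint**. If $M$ has finite width, each trigger belongs to finitely many events.

### 5.2 Full abstraction

**Theorem 5.4.** *For the parallel encoding into Iπ and terms $M,N$ of finite width, the following are equivalent:*

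1. *$\mathrm{PT}(M)$ and $\mathrm{PT}(N)$ are isomorphic;*
2. $M\simeq_{\rm nf}N$;
3. $[\![M]\!]p\cong[\![N]\!]p$;
4. $[\![M]\!]p=_c[\![N]\!]p$.

*Proof.* By Lemma 5.1, the tree determines the weak transitions of $M@p$, each invocation of a server starting a fresh copy of the attached tree. So (1) implies (3), by Theorem 3.1. Theorem 4.3 gives (2)⇔(3), and (3) clearly implies (4).

Assume (4), so that $M@p$ and $N@p$ have the same traces. A trace shows neither which of several similar calls was emitted, nor on what an output depended. We construct a run that leaves no such ambiguity.

A *play* on a tree emits events and stimulates ports, each at most once. A port may be stimulated after its event has been emitted. An event may be emitted after all ports of its trigger have been stimulated. By Lemma 5.1, plays realise exactly the traces that invoke each server at most once.

To *fire* a trigger $S$ is to stimulate its ports and then emit all the events, say $m$ of them, whose trigger is $S$. This firing has *weight* $(|S|,-m)$. A *schedule* proceeds in infinitely many rounds.

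- Round 0 fires $\emptyset$, possibly with $m=0$.
- Each later round fires, in some order, all unfired triggers whose ports belong to events emitted in earlier rounds.

Rounds are finite, and may be empty. A schedule emits every event, since each event depends on finitely many others. Its *score* is the sequence of its weights, with a marker $\infty$ at the end of each round. Order weights lexicographically and below $\infty$, and order scores lexicographically.

Partial schedules form a finitely branching tree, and each extends to a schedule. So, among the schedules of $\mathrm{PT}(M)$ and $\mathrm{PT}(N)$ together, some schedule $\rho$ has least score. By symmetry, assume that it belongs to $\mathrm{PT}(M)$.

Every finite prefix of the trace of $\rho$ is realised by a play on $\mathrm{PT}(N)$, and these plays branch finitely. By König's lemma, one play realises the whole trace. This defines an injection $f$ from the events of $\mathrm{PT}(M)$ to those of $\mathrm{PT}(N)$, and hence on ports. It preserves calls, returns and heads, because the trace displays them.

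We show by induction along $\rho$ that $f$ maps firings to firings of equal weight, and ends of rounds to ends of rounds. Suppose this holds so far. The image is then a partial schedule of $\mathrm{PT}(N)$ with the same score. There are three cases.

- *Round 0.* The images of the $m$ emitted events have empty trigger. If $\mathrm{PT}(N)$ had more such events, it would have a schedule of smaller score.
- *A later firing of $S$, emitting $m\ge1$ events.* The trigger $S'$ of any of their images consists of stimulated ports. It has not been fired before, since all events of the fired triggers have already been emitted. By disjointness, $S'\subseteq f(S)$. So $S'$ could be fired next in the partial schedule of $\mathrm{PT}(N)$. Minimality of the score excludes $|S'|<|S|$, so $S'=f(S)$. It also excludes that more than $m$ events have this trigger.
- *The end of a round.* If $\mathrm{PT}(N)$ had a trigger left to fire in this round, firing it would give a smaller score than $\infty$.

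Thus $f$ preserves triggers, and the image of $\rho$ is a schedule of $\mathrm{PT}(N)$. That schedule emits every event, so $f$ is onto. Hence $f$ is an isomorphism. ∎

For example, with $a,b$ fresh, the terms $(\lambda ab.fab)(xV)(yW)$ and $(\lambda ba.fab)(yW)(xV)$ are equivalent. Both differ from $(\lambda a.(\lambda b.fab)(yW))(xV)$, in which the call to $y$ waits for the call to $x$.

**Example 5.5.** The equivalence of (3) and (4) fails for the parallel encoding into the full π-calculus. Let $c=x(\lambda y.\Omega)$, and compare the terms $(\lambda ab.\Omega)\,c\,c$ and $c\,(c\,\Omega)$, both of finite width.

Each emits two calls and never returns. The second accepts the answers in either order. The first accepts the answer to its right-hand call only after the answer to its left-hand one. So they are not bisimilar. They have the same traces, since whichever call is answered first may be taken to be the left-hand one. By Theorem 3.1, their encodings are contextually equivalent but not barbed congruent.

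## 6. Terms of infinite width

**Theorem 6.1.** *For the parallel encoding into either π or Iπ:*

1. *Some terms have contextually equivalent encodings that are not barbed congruent.*
2. *Some terms have barbed congruent encodings, but are not related by $\simeq_{\rm nf}$ and have non-isomorphic Parallel Eager Trees.*
3. *The relation $[\![M]\!]p\cong[\![N]\!]p$ is $\Sigma^1_1$-complete, whereas $[\![M]\!]p=_c[\![N]\!]p$ is $\Pi^0_2$.*

*Proof.* We use Theorem 3.1 throughout. The terms below make no tail calls or bare calls, and their holes accept answers at once. So the argument is the same for both targets.

Let $L_0=\lambda y.\Omega$ and $L_{i+1}=\lambda y.L_i$. Repeated invocation, starting from $L_i$, yields exactly $i$ successive returns. For closed $V$, let $\mathrm{Many}(V)=AA$, where $A=\lambda a.(xV)(aa)$. Then $\mathrm{Many}(V)\to(xV)\,\mathrm{Many}(V)$. This term offers infinitely many calls $xV$, ignores their answers, and never returns.

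*Part 1.* Compare $\mathrm{Many}(L_1)$ with $(xL_0)\,\mathrm{Many}(L_1)$. They have the same traces, since a server for $L_1$ simulates one for $L_0$. They are not bisimilar, since only the second can emit a call whose argument never returns.

*Part 2.* Compare

$$\big(y\,(\lambda u.(xL_0)\,\Omega)\big)\,\mathrm{Many}(L_0)\qquad\text{and}\qquad\big(y\,(\lambda u.\Omega)\big)\,\mathrm{Many}(L_0).$$

On the left, each invocation of the argument of $y$ adds one call $xL_0$ to an already infinite supply of identical calls. So the two terms are bisimilar. But $\simeq_{\rm nf}$ would have to relate $(xL_0)\,\Omega$ with $\Omega$, and an isomorphism would have to match their trees. Both are impossible.

*Part 3.* Bisimilarity of configurations asserts the existence of a relation satisfying an arithmetical condition, so it is $\Sigma^1_1$. Trace sets are recursively enumerable and covering is decidable, so contextual equivalence is $\Pi^0_2$.

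For hardness, we first represent any decidable transition relation $s\xrightarrow{i}t$ on natural numbers. Use numerals that are values. Call-by-value definability of recursive functions, with a fixed-point combinator, gives effectively a closed term $G$ such that

$$G\,s\,z\,n\ \to^*\ H_{s,n}\ (G\,s\,z\,(n{+}1)).$$

Here $H_{s,n}=(\lambda z'.G\,t\,z'\,0)(zL_i)$ if $n$ codes a triple $(m,i,t)$ with $s\xrightarrow{i}t$, and $H_{s,n}=\Omega$ otherwise. Put $M_s=G\,s\,z\,0$. This term never returns. For each transition $s\xrightarrow{i}t$ it offers infinitely many calls $zL_i$, and an answer $z'$ to such a call starts $M_t\{z'/z\}$.

We claim that $M_s@p\approx M_{s'}@p$ if and only if $s$ and $s'$ are strongly bisimilar, written $s\sim s'$. The behaviour of a reachable configuration is determined by the states attached to its external names and holes, and by the components arising from the $L_i$. Relating configurations whose attached states are pointwise bisimilar, and whose other components agree, gives a bisimulation. This proves the "if" direction.

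Conversely, relate $s$ and $s'$ when they are attached to the same external name in two bisimilar configurations. A call at that name for $s\xrightarrow{i}t$ must be matched by a call for some $s'\xrightarrow{j}t'$. Counting the returns of the argument gives $i=j$. Answering the call attaches $t$ and $t'$ to one fresh name. So this relation is a bisimulation, and the claim follows.

Finally, it is $\Sigma^1_1$-complete to determine whether a computable tree $\mathcal T\subseteq\mathbb N^*$ has an infinite branch [Rog67]. For $u\in\mathcal T$, and all $j$ and $l\ne j$, take the transitions

$$a_u\xrightarrow{0}c_u,\qquad a_u\xrightarrow{0}d_{u,j},\qquad b_u\xrightarrow{0}d_{u,j},$$

$$c_u\xrightarrow{j}a_{uj},\qquad d_{u,j}\xrightarrow{j}b_{uj},\qquad d_{u,j}\xrightarrow{l}a_{ul}.$$

For $u\notin\mathcal T$, take only $a_u\xrightarrow{0}b_u$.

If $a_u\sim b_u$, then $u\in\mathcal T$ and $c_u\sim d_{u,j}$ for some $j$, whence $a_{uj}\sim b_{uj}$. So $a_\varepsilon\sim b_\varepsilon$ yields an infinite branch. Conversely, given an infinite branch, the pairs $(a_u,b_u)$ and $(c_u,d_{u,j})$ along it form a bisimulation together with the identity.

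Hence $\mathcal T$ has an infinite branch exactly when $M_{a_\varepsilon}$ and $M_{b_\varepsilon}$ have barbed congruent encodings. ∎

## 7. Conclusions and future work

Milner's question has a tree-like answer for the sequential encoding into the full π-calculus, and for the parallel encoding into Iπ on terms of finite width. For arbitrary terms under parallel evaluation, our characterisation is in terms of configurations rather than trees. Theorem 6.1 shows that the natural tree equality is then too fine, and that barbed congruence has no arithmetical description. It leaves open whether contextual equivalence has a more structural description than the one by traces.

We have not treated three variants: Milner's earlier rule $[\![x]\!]p=\bar p\langle x\rangle$ in the full π-calculus, where it invalidates $\beta_v$; the parallel encoding into Asynchronous Local π; and the monadic versions of the encodings.
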